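\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{mathrsfs}
\usepackage[left=1.4in,top=1in,right=1.4in,bottom=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\ur}{\mathrm{nr}}
\newcommand{\CH}{\mathrm{CH}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cores}{cor}
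\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Unramified Brauer classes by lifting arcs]{Unramified Brauer
classes on conic bundle threefolds by lifting arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion of Auel, Bigazzi, B\"ohning and
Graf von Bothmer for a tame conic bundle threefold in characteristic $2$
to have nontrivial unramified Brauer group. The proof rests on Tsen's
theorem and Hensel's lemma, and it is the same in every characteristic.
It also shows that their example over $\Z$ is not stably rational over
$\C$, with no resolution of singularities and no machine computation.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Artin and Mumford \cite{A-M72}, the unramified Brauer
group has been a standard obstruction to the stable rationality of conic
bundles. Auel, Bigazzi, B\"ohning and Graf von Bothmer made this
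obstruction available in characteristic $2$. Their main theorem
\cite[Thm.~5.1]{ABBB18a} produces a nonzero unramified class on a tame
conic bundle $X$ over a surface $B$ from a second conic bundle $Y$ that
realizes part of the residues of $X$. We reprove it by showing that
\emph{an arc in $B$ that lifts to $X$ also lifts to $Y$}.

The work in the original proof lies in \cite[\S3]{ABBB18a}. There a conic
is put into a normal form, its class is identified with a cup product in
Kato's cohomology, and its residue is found from a formula of Merkurjev.
This computation is applied on $B$ and again on models of $X$. The passage
from zero residues to unramified classes then uses a theorem of
Auslander--Brumer, conjugacy of maximal orders, and Gabber's purity
theorem. Our argument exploits instead that the curves on $B$ have function
fields with trivial Brauer group. Over the completion along such a curve,
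an unramified quadratic extension therefore splits at most one nonzero
class, and the residue of a conic can be read off from where the conic has
points. No cup product has to be evaluated, and no residue is ever taken on
the threefold. The three results just named give way to one lemma on
lattices, which we prove in full.

In Section~\ref{sBackground}, we fix definitions and state the classical
theorems of Tsen, Hensel and Witt in the form we need.

Section~\ref{sCompletions} consists of three lemmas. The first is a special
case of Witt's description of the Brauer group of a complete field, see
\cite[Ch.~XII, \S3]{Se79}. The second finds the residue of a conic. The
third is the lemma on lattices, whose two-dimensional step is the
reflexivity argument of Auslander and Goldman \cite[Prop.~7.4]{AG60}.

In Section~\ref{sMain}, we prove the criterion, Theorem~\ref{tMain}. From
\cite{ABBB18a}, which follows the strategy of Colliot-Th\'el\`ene and
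Ojanguren \cite{CTO89}, we keep the choice of the class, the use of Witt's
theorem to see that it is nonzero, and the distinction between two kinds of
centres on $B$. The idea of proving that a class vanishes over the proper
subvarieties of the base, and not merely that it is unramified there,
occurs for torsion prime to the characteristic in work of Schreieder
\cite{Sch19a}, \cite{Sch19b} and in Pirutka's relative unramified
cohomology \cite{Pi23}.

In Section~\ref{sExample}, which the proof of the criterion does not use,
we return to the example of \cite[\S6]{ABBB18a}. The lifting of arcs takes
the place of the resolution constructed there. Ambrosi and Ancona
\cite{AA25} have also revisited this example, by means of a different
criterion proved with crystalline cohomology. Their criterion needs no
auxiliary bundle, but assumes a smooth total space, a disconnected
discriminant and $H^2(B,\Omega^1_B)=0$, none of which is assumed in
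Theorem~\ref{tMain}.

\section{Background on conic bundles and residues}\label{sBackground}

Throughout, $k$ is an algebraically closed field of any characteristic, $B$
is a smooth projective surface over $k$, and $K=k(B)$. Curves are integral.
We write $\gamma_F$ for the image of a Brauer class $\gamma$ over a field
extension $F$.

\subsection{Conic bundles.}

A \emph{conic bundle} is a flat morphism of projective varieties
$\pi\colon X\to B$ whose geometric fibres are plane conics and whose
generic fibre is smooth. Locally on $B$ it has an equation
\begin{equation}\label{fConic}
ax^2+by^2+cz^2+fyz+gxz+hxy=0.
\end{equation}
The singular fibres lie over the \emph{discriminant} $\Delta$, the divisor
with local equation
\begin{equation}\label{fDisc}
4abc+fgh-af^2-bg^2-ch^2.
\end{equation}
A linear change of coordinates multiplies \eqref{fDisc} by a unit.

A \emph{cross} is a conic that is geometrically a union of two distinct
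lines. Over a smooth curve along which all fibres are crosses, the lines in
the fibres form an \'etale double cover. Locally, this cover is obtained by
intersecting \eqref{fConic} with a line that misses the singular points of
the fibres.

\begin{definition}
The conic bundle is \emph{tamely ramified} over a component $D$ of $\Delta$
if $D$ has multiplicity one and the fibre over its generic point is a
cross. The two lines then define a character in $H^1(k(D),\Z/2)$, which we
call the \emph{double cover induced on $D$}.
\end{definition}

\subsection{Brauer groups.}

We use three classical results.

\begin{itemize}
\item \emph{Tsen's theorem.} The function field of a curve over $k$ has
trivial Brauer group \cite[\S6.2]{GS06}. So does $k$ itself.

\item \emph{Hensel's lemma.} Let $O$ be a complete discrete valuation ring.
On a flat $O$-scheme of finite type, a smooth rational point of the special
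fibre lifts to an $O$-point. Applied to a Severi--Brauer scheme, this shows
that an Azumaya $O$-algebra that is split over the residue field is split
over the fraction field.

\item \emph{Witt's theorem.} A smooth conic $C$ over $K$ has a class
$\alpha\in\Br(K)[2]$, with $\alpha_F=0$ exactly when $C(F)\neq\emptyset$,
and the kernel of $\Br(K)\to\Br(K(C))$ is $\{0,\alpha\}$; see
\cite{Witt35}, \cite[Thms.~5.1.3, 5.4.1]{GS06}.
\end{itemize}

The \emph{class of a conic bundle} is the class of its generic fibre. For a
function field $L/k$, the group $\Br_\ur(L)$ consists of the classes that
come from $\Br(R)$ for every divisorial valuation ring $R$ of $L/k$. We
will verify this condition for all discrete valuation rings of $L/k$.

For a curve $D\subset B$, let $K_D$ be the completion of $K$ along $D$ and
$K_D^\ur$ its maximal unramified extension. The Galois group $G_D$ of
$K_D^\ur/K_D$ is the absolute Galois group of $k(D)$. The following notions
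are those of \cite[Defs.~3.4, 3.5, 4.1]{ABBB18a}.

\begin{definition}
A class in $\Br(K_D)$ is \emph{tame} if it is split by $K_D^\ur$. On tame
classes, the valuation induces the \emph{residue map}
\[
r_D\colon \Br(K_D^\ur/K_D)=H^2\bigl(G_D,(K_D^\ur)^\times\bigr)
\longrightarrow H^2(G_D,\Z)=\Hom(G_D,\Q/\Z).
\]
If $\gamma\in\Br(K)$ is tame over $K_D$ for every curve $D\subset B$, its
\emph{residue profile} is the family of all the $r_D(\gamma_{K_D})$.
Entries that are not listed are understood to be zero.
\end{definition}

\section{Brauer classes over completions}\label{sCompletions}

On a surface, a tame class over $K_D$ is determined by its residue.

\begin{lemma}\label{lInjective}
If $F/K_D$ is a finite unramified Galois extension with group $G$, then
$r_D$ embeds $\Br(F/K_D)$ in $\Hom(G,\Q/\Z)$. In particular, $r_D$ is
injective.
\end{lemma}

\begin{proof}
Let $U$ be the group of units of the valuation ring of $F$, and $\lambda$
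its residue field. By the exact sequence $1\to U\to F^\times\to\Z\to0$, it
suffices to show that $H^2(G,U)=0$. The usual filtration of $U$ has
quotients $\lambda^\times,\lambda,\lambda,\dots$. We have
$H^2(G,\lambda^\times)=\Br(\lambda/k(D))=0$ by Tsen's theorem, and
$H^2(G,\lambda)=0$ by the normal basis theorem. So a cocycle can be
corrected by a coboundary at each step of the filtration, and the
corrections converge because $F$ is complete.
\end{proof}

\begin{lemma}\label{lConic}
Let $\alpha$ be the class of a conic bundle $\pi\colon X\to B$, and let
$D\subset B$ be a curve.
\begin{enumerate}
\item[a)] If $D\not\subset\Delta$, then $\alpha_{K_D}=0$.
\item[b)] If $\pi$ is tamely ramified over $D$, with induced double cover
$\chi$, then $\alpha_{K_D}$ is tame with residue $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the conic over the valuation ring $O$ of $K_D$. If its special
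fibre has a smooth rational point, then $\alpha_{K_D}=0$ by Hensel's lemma.
This proves a), by Tsen's theorem, and it proves b) when $\chi=0$.

Suppose $\chi\neq0$. The same argument shows that $\alpha_{K_D}$ is split
by the unramified quadratic extension with character $\chi$. By
Lemma~\ref{lInjective}, it is therefore zero or has residue $\chi$. If it
were zero, the conic would have an $O$-point, which we may take to be
$(0:0:1)$. Then $c=0$ in \eqref{fConic}. The only rational point on two
conjugate lines is their intersection, so $f$ and $g$ lie in the maximal
ideal of $O$. Hence \eqref{fDisc} has valuation at least $2$, whereas $D$
has multiplicity one.
\end{proof}

Let $R$ be a local domain with fraction field $L$, and let $A$ be a central
simple $L$-algebra. By an \emph{Azumaya order} in $A$ we mean an
$R$-subalgebra $\Lambda$, spanned over $R$ by an $L$-basis of $A$, for
which the natural map
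\[
\mu_\Lambda\colon\Lambda\otimes_R\Lambda^{\mathrm{op}}\to\End_R(\Lambda)
\]
is bijective. The last condition can be checked modulo the maximal ideal.
If such an order exists, the class of $A$ comes from $\Br(R)$.

\begin{lemma}\label{lOrder}
Suppose that $R$ is regular of dimension $1$ or $2$, and that $A$ is split
by the completion of $L$ at every height one prime of $R$. Then $A$
contains an Azumaya order. In dimension $1$, this order can be chosen so
that its reduction is a matrix algebra.
\end{lemma}

\begin{proof}
Let $\dim R=1$, with uniformizer $t$. Then $A$ is dense in
$A\otimes_L\widehat L\simeq M_n(\widehat L)$, so it contains elements
$e_{ij}$ that are congruent to the matrix units modulo $tM_n(\widehat R)$.
They form an $\widehat R$-basis of $M_n(\widehat R)$, hence an $L$-basis of
$A$, hence an $R$-basis of the ring $\Lambda=A\cap M_n(\widehat R)$. Thus
$\Lambda/t\Lambda=M_n(R/t)$, and $\Lambda$ is the required order.

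Let $\dim R=2$, and let $\pp,\qq$ denote primes of height one. Take a basis
of $A$ containing $1$, and scale its other elements so that it spans an
$R$-algebra $\Lambda_0$. As $\det\mu_{\Lambda_0}\neq0$, the $R_\pp$-order
$\Lambda_\pp=\Lambda_0R_\pp$ is Azumaya for all but finitely many $\pp$.
For the remaining $\pp$, let $\Lambda_\pp$ be the Azumaya $R_\pp$-order
given by the first paragraph. Put
\[
\Lambda=\bigcap_\pp\Lambda_\pp .
\]
Some nonzero $s\in R$ satisfies $s\Lambda_\pp\subset\Lambda_0R_\pp$ for all
$\pp$. So $s\Lambda\subset\Lambda_0$, and $\Lambda$ is a finite $R$-module.
An element of $\Lambda_\pp$ lies in $\Lambda_\qq$ for almost all $\qq$.
Since $R$ is factorial, a product of prime elements outside $\pp$
multiplies it into $\Lambda$. Hence $\Lambda R_\pp=\Lambda_\pp$. Thus
$\Lambda$ is the intersection of its localizations in height one, that is,
it is reflexive. A reflexive module over a two-dimensional regular local
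ring is free. Finally, $\det\mu_\Lambda$ is a unit in every $R_\pp$, and so
it is a unit in $R$.
\end{proof}

\section{Nontriviality of the unramified Brauer group}\label{sMain}

For $k$ of characteristic $2$, the following is \cite[Thm.~5.1]{ABBB18a}.

\begin{theorem}\label{tMain}
Let $B$ be a smooth projective surface over an algebraically closed field
$k$. Let $\pi\colon X\to B$ be a conic bundle that is tamely ramified over
every component $\Delta_i$, $i\in I$, of its discriminant, with induced
double covers $\alpha_i\in H^1(k(\Delta_i),\Z/2)$. Let $I=I_1\sqcup I_2$,
and put $\Delta^{(m)}=\bigcup_{i\in I_m}\Delta_i$ for $m=1,2$. Assume the
following.
\begin{enumerate}
\item[a)] There are a birational morphism of smooth projective surfaces
$\rho\colon B'\to B$, possibly the identity, and a conic bundle $Y\to B'$
whose class $\beta\in\Br(K)$ has residue profile $(\alpha_i)_{i\in I_1}$ on
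$B$, and whose fibre over each closed point of
$\rho^{-1}(\Delta^{(1)}\cap\Delta^{(2)})$ is a cross.
\item[b)] We have $\alpha_{i_0}\neq0$ for some $i_0\in I_1$ and
$\alpha_{j_0}\neq0$ for some $j_0\in I_2$.
\end{enumerate}
Then $\beta_{k(X)}$ is a nonzero element of $\Br_\ur(k(X))[2]$.
\end{theorem}

Write $\alpha\in\Br(K)$ for the class of $X$. An \emph{arc} is a complete
discrete valuation ring $O\supset k$ together with a $k$-embedding of $K$
in its fraction field $F$, such that $K\not\subset O$. By properness, an
arc defines morphisms $\Spec O\to B'\to B$. It lifts to $X$ exactly when
$\alpha_F=0$, and to $Y$ exactly when $\beta_F=0$. The theorem will follow
from the next statement.

\begin{proposition}\label{pArcs}
In the situation of Theorem~\ref{tMain}, every arc that lifts to $X$ lifts
to $Y$.
\end{proposition}

\begin{proof}
Lemma~\ref{lConic} gives the residues of $\alpha$, and assumption a) gives
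those of $\beta$. By Lemma~\ref{lInjective}, we conclude for curves
$D\subset B$ that
\begin{equation}\label{fLocal}
\beta_{K_D}=0\ \text{ if } D\not\subset\Delta^{(1)},\qquad
(\beta-\alpha)_{K_D}=0\ \text{ if } D\not\subset\Delta^{(2)}.
\end{equation}
Take an arc with $\alpha_F=0$, and let $P'\in B'$ and $P\in B$ be the
images of the closed point of $\Spec O$. As $K\not\subset O$, neither is
the generic point.

Suppose that $P\notin\Delta^{(1)}\cap\Delta^{(2)}$. By \eqref{fLocal}, one
class $\gamma\in\{\beta,\beta-\alpha\}$ vanishes over $K_D$ for all curves
$D$ containing $P$. By Lemma~\ref{lOrder}, it is represented by an Azumaya
order over $\OO_{B,P}$. This order is split over $k(P)$ by Tsen's theorem,
so its extension to $O$ is split over $F$ by Hensel's lemma. Hence
$\beta_F=\gamma_F=0$.

Suppose that $P\in\Delta^{(1)}\cap\Delta^{(2)}$. Then $P'$ is a closed
point or the generic point of an exceptional curve of $\rho$, which is
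isomorphic to $\P^1$. The fibre $Y_{P'}$ is a cross by assumption a). Its
lines are defined over $k(P')$, in the first case because $k$ is
algebraically closed, and in the second because every \'etale double cover
of $\P^1$ is trivial. So $Y_{P'}$ has a smooth rational point, and the arc
lifts to $Y$ by Hensel's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
Put $L=k(X)$. The residue along $\Delta_{i_0}$ shows that $\beta\neq0$, and
the residue along $\Delta_{j_0}$ shows that $\beta\neq\alpha$. So
$\beta_L\neq0$ by Witt's theorem.

Let $R\supset k$ be a discrete valuation ring with fraction field $L$. If
$K\subset R$, then $\beta_L$ comes from $\Br(R)$. Otherwise $\widehat R$ is
an arc, and it lifts to $X$ because $\alpha_L=0$. Proposition~\ref{pArcs}
gives $\beta_{\widehat L}=0$, so $\beta_L$ comes from $\Br(R)$ by
Lemma~\ref{lOrder}.
\end{proof}

\begin{remark}
Tameness over $\Delta^{(2)}$ was used only along $\Delta_{j_0}$. The other
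components of $\Delta^{(2)}$ may have any multiplicity and may carry double
lines.
\end{remark}

\section{An example in characteristic two}\label{sExample}

\begin{definition}[{\cite[Def.~6.1]{ABBB18a}}]
Let $(u:v:w)$ be coordinates on the first factor of
$\P^2_\Z\times\P^2_\Z$, and let $\XX$ be the hypersurface \eqref{fConic}
with
\begin{gather*}
a=uv+2v^2+uw+w^2,\qquad b=f=u^2+vw+w^2,\\
c=v^2+uw+w^2,\qquad g=uv,\qquad h=u^2+uw+w^2.
\end{gather*}
\end{definition}

In this section we recover the irrationality statement of
\cite[Thm.~6.2]{ABBB18a}.

\begin{theorem}\label{tExample}
The threefold $\XX_\C$ is not retract rational, and in particular not
stably rational.
\end{theorem}

It is also shown in \cite{ABBB18a} that $\XX_\C$ is smooth, that the
discriminant is irreducible modulo every odd prime, and that the reduction
modulo $2$ has a universally $\CH_0$-trivial resolution. We neither use nor
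reprove these facts.

\subsection{The reduction modulo two.}\label{ssModTwo}

Let $k=\overline{\F}_2$ and $X=\XX_k$. We check the hypotheses of
Theorem~\ref{tMain} with $B'=B=\P^2$ and the auxiliary bundle of
\cite[Ex.~4.2]{ABBB18a},
\[
Y\colon\quad u(x^2+xz)+w(y^2+yz)+vz^2=0.
\]
Expanding \eqref{fDisc}, we find the discriminants $uw(u+w)$ for $Y$ and
$uw(u+w)\,e$ for $X$, where
\[
e=uw^2+uvw+v^3+uv^2+u^2v.
\]
The cubic $E=\{e=0\}$ is in Weierstrass form, hence integral. Let $I_1$
index the three lines and $I_2$ the curve $E$.

In characteristic $2$, a conic is a double line exactly when $f=g=h=0$. For
both $X$ and $Y$, these three coefficients vanish together only at
$(0:1:0)$, and there $c\neq0$. So both are conic bundles, tamely ramified
over every component of their discriminants. As $(0:1:0)\notin E$, the
fibres of $Y$ over $\Delta^{(1)}\cap E$ are crosses.

Cutting $X$ with $x=0$ gives $b(y^2+yz)+cz^2=0$. On each component, the
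induced double cover is therefore $T^2+T=c/b$. Cutting $Y$ with $x=0$ or
$y=0$ gives its covers in the same way. On the three lines, the right hand
sides are as follows.
\[
\begin{array}{|c|c|c|c|}\hline
 & u=0 & w=0 & u=w\\ \hline
X & v/w+1 & (v/u)^2 & v/w\\
Y & v/w & v/u & v/w\\ \hline
\end{array}
\]
The two rows agree modulo functions of the form $\theta^2+\theta$, so
assumption a) follows from Lemma~\ref{lConic} applied to $Y$. These covers
are nontrivial, because the entries of the second row have a simple pole.

For $E$ we use Frobenius, as in \cite[Lemma~6.8]{ABBB18a}. Suppose that
$c/b=\theta^2+\theta$ with $\theta\in k(E)$. The automorphism of $k(E)$
that fixes $\F_2(E)$ and squares constants sends $\theta$ to
$\theta+\epsilon$, for some $\epsilon\in\F_2$. At each smooth $\F_2$-point
$P$ of $E$ with $b(P)\neq0$, the function $\theta$ is regular and
$\theta(P)^2=\theta(P)+\epsilon$, so $c/b$ takes the value $\epsilon$. But
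$(1:0:0)$ and $(0:0:1)$ are such points, and the values there are $0$ and
$1$. So the cover of $E$ is nontrivial, and assumption b) holds.

\subsection{Degeneration without a resolution.}

Let $X$ be a proper variety over $k$ with function field $L$, and let
$\delta\in X(L)$ be its generic point. One says that $X$ has a
\emph{decomposition of the diagonal} if $\delta=z_L$ in $\CH_0(X_L)$ for
some $0$-cycle $z$ on $X$. We quote three facts, all valid in every
characteristic. The first is the degeneration method of \cite{Voi15} and
\cite{CT-P16}.

\begin{enumerate}
\item[(i)] Consider a flat proper scheme with geometrically integral fibres
over a complete discrete valuation ring with residue field $k$. If the
geometric generic fibre is retract rational, then the special fibre has a
decomposition of the diagonal. See \cite[Lemma~2.4]{Sch19b} and the first
paragraph of the proof of \cite[Prop.~3.1]{Sch19b}.

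\item[(ii)] For finite field extensions, the corestriction maps on Brauer
groups are transitive, and restriction followed by corestriction is
multiplication by the degree \cite[Prop.~2.1]{ABBB18b}.

\item[(iii)] Let $C$ be a normal proper curve over a field $L$. Then
$\Br(C)=\bigcap_s\Br(\OO_{C,s})$ inside $\Br(L(C))$, where $s$ runs over
the closed points \cite[II, \S\S1--2]{Gro68}. For $\xi\in\Br(C)$ and
$\varphi\in L(C)^\times$, one has \cite[Prop.~3.3]{ABBB18b}
\[
\sum_s\ord_s(\varphi)\cores_{L(s)/L}\xi(s)=0.
\]
\end{enumerate}

The next argument adapts Schreieder's \cite[Prop.~3.1]{Sch19b}.
Proposition~\ref{pArcs} allows us to work on the singular variety itself,
without an alteration.

\begin{proposition}\label{pDiagonal}
A conic bundle $X$ as in Theorem~\ref{tMain} has no decomposition of the
diagonal.
\end{proposition}

\begin{proof}
For a point $y$ of $X$ with values in a field $M\supset k$, put
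$\beta(y)=\beta_M$ if $y$ lies over the generic point $\eta$ of $B$, and
$\beta(y)=0$ otherwise. With $L=k(X)$, define a homomorphism $\Phi$ from
$0$-cycles on $X_L$ to $\Br(L)$ by
\[
\Phi(y)=\cores_{L(y)/L}\beta(y)
\]
on closed points. Then $\Phi(\delta)=\beta_L\neq0$, while $\Phi(z_L)=0$ for
every $0$-cycle $z$ on $X$. It remains to show that
$\Phi(\nu_*\operatorname{div}\varphi)=0$ whenever $\nu\colon C\to X_L$ is
the normalization of a closed curve and $\varphi\in L(C)^\times$. By (ii),
\[
\Phi(\nu_*\operatorname{div}\varphi)
=\sum_s\ord_s(\varphi)\cores_{L(s)/L}\beta(s).
\]
If the generic point of $C$ does not lie over $\eta$, then neither does any
$s$, and the sum is zero.

Otherwise $K\subset L(C)$ and $\alpha_{L(C)}=0$. We claim that
$\xi=\beta_{L(C)}$ extends over each $\OO_{C,s}$ with value $\beta(s)$. If
$s$ lies over $\eta$, this holds because $K\subset\OO_{C,s}$. If not, then
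$\widehat{\OO}_{C,s}$ is an arc that lifts to $X$. By
Proposition~\ref{pArcs} and Lemma~\ref{lOrder}, the class $\xi$ is then
represented by an Azumaya order over $\OO_{C,s}$ whose reduction is a
matrix algebra, so its value is $0=\beta(s)$. The sum now vanishes by
(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tExample}]
Let $W$ be the ring of Witt vectors of $k=\overline{\F}_2$. The
coefficients of $\XX$ have no common zero on $\P^2_k$, hence none on
$\P^2_W$. So $\XX_W$ is flat over $\P^2_W$. Its geometric fibres over $W$
are flat families of conics over $\P^2$ with nonzero discriminant, and are
therefore integral. By \S\ref{ssModTwo} and Proposition~\ref{pDiagonal},
the special fibre has no decomposition of the diagonal. By (i), the
geometric generic fibre is not retract rational. Since an algebraic closure
of $W[1/2]$ is isomorphic to $\C$, the theorem follows.
\end{proof}

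\end{document}
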